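\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\calclayout

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[Thm]{}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Not}{Notation}
\numberwithin{equation}{Thm}

\newcommand{\mf}{\mathbf}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}

\title[Semisimple classes and Bruhat cells]{On the Bruhat cells which meet a semisimple class in a finite group of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
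We answer the question of Ellers and Gordeev on the intersections of conjugacy classes with Bruhat cells for the semisimple classes of finite classical groups: the answer is independent of the field, and is decided by the non-vanishing of a polynomial attached to Weyl group data. The same holds in exceptional groups, unless the isolated part of the class has order at least $3$. For regular semisimple classes in any type, we obtain the answer in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mf G$ be a connected reductive group defined over a finite field $\F_q$ of characteristic $p$, with Frobenius map $F$. The finite group $\mf G^F$ is partitioned both into conjugacy classes and into Bruhat cells. The study of the interplay between such partitions goes back to Steinberg \cite{St} and Kawanaka \cite{Ka}. Ellers and Gordeev \cite{EG1} posed the general question, for quasi-split groups over any field: \emph{when does a given conjugacy class meet a given Bruhat cell?} They answered it for $\mathrm{GL}_n$ and $\mathrm{SL}_n$ in \cite{EG2}. Over algebraically closed fields much is known, notably through Lusztig's map from the Weyl group to unipotent classes \cite{LuWeyl}; see also \cite{CLT}, \cite{KW}. In the language of buildings, the question asks for the displacement spectrum of an automorphism \cite{NPV}.

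Over a finite field there are two further difficulties. The answer depends on the rational class and not only on the geometric one. Also, a variety with many points over large fields may have none over a small field. This does happen here, as the exceptional domestic automorphisms of buildings over $\F_2$ show \cite{PV}. A well-known formula expresses the size of the intersection through characters of the Hecke algebra, but its terms have both signs, and it does not tell us for which $q$ they cancel.

Our aim is to prove that there are no accidental cancellations for semisimple classes. To the type of a semisimple element $s\in\mf G^F$ and to a Weyl group element $w$ we attach a polynomial $M_{\tau,w}$ which is independent of $p$ and $q$. We show that, \emph{for every $q$, the $\mf G^F$-class of $s$ meets the cell of $w$ if and only if $M_{\tau,w}$ is not the zero polynomial} (Theorem~\ref{Main}). This is proved for all semisimple elements of classical groups, twisted or not. In exceptional groups it is proved under the condition $(\ast)$ of \ref{Star}, which holds for instance if the connected centraliser is a Levi subgroup; the remaining classes are left open. For regular semisimple classes, in all types, the answer is that the class meets a cell exactly when it meets the parabolic subgroup generated by that cell. We even determine which cosets of a Sylow $p$-subgroup it meets (Theorem~\ref{Regular}).

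Here is the plan. Section~\ref{SecHecke} uses the Hecke algebra to reduce the question to the good elements of Geck and Michel. Section~\ref{SecReg} treats regular classes by a congruence with the Steinberg character, in the spirit of Gow's theorem on products of classes \cite{Gow}. In Section~\ref{SecBal} we find the lowest weight in the cohomology of each component of the relevant varieties. For this we use decompositions of the kind introduced by Deodhar \cite{De} and Curtis \cite{Cu}, and applied to character varieties by Mellit \cite{Me}. The proof is completed in Section~\ref{SecPf}. It rests on the fact that a root of unity times a power of $q$ cannot be cancelled by higher powers of $q$. A comparison of this kind, in a count of the same intersections, is used by Hetz \cite{He} to determine a generalised Springer correspondence.

\begin{Not}
Varieties are reduced, but possibly reducible, and are taken over $k=\overline{\F}_p$. By $H_c^*$ we mean compactly supported cohomology with coefficients in $\overline{\mathbb Q}_\ell$, $\ell\neq p$. We fix an $F$-stable Borel subgroup $\mf B_0$ with unipotent radical $\mf U_0$, and an $F$-stable maximal torus $\mf T_0\subseteq\mf B_0$. Let $\mf W$ be the Weyl group, with simple reflections $S$ and length function $l$. For $J\subseteq S$, let $w_J$ be the longest element of $\mf W_J$. The group $W=\mf W^F$ is a Coxeter group whose generators are the $w_I$, for the $F$-orbits $I\subseteq S$. Lengths add in $W$ if and only if they add in $\mf W$. The \emph{support} of $w\in\mf W$ is the least $J\subseteq S$ with $w\in\mf W_J$.

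Let $\cB$ be the variety of Borel subgroups of $\mf G$. We write $gB$ for the conjugate of $B\in\cB$ by $g$, and $\pos(B,B')\in\mf W$ for the relative position. For a connected reductive group $\mf H$, we denote by $\cB_{\mf H}$ its flag variety and set $N_{\mf H}=\dim\cB_{\mf H}$. Finally, $O_g$ is the $\mf G^F$-class of $g\in\mf G^F$, and $\sqrt q$ is the positive square root.
\end{Not}

\section{The Hecke algebra and good elements}\label{SecHecke}

\begin{para}\label{Hecke}
For $g\in\mf G$ and $w\in\mf W$, let
\[Y_w(g)=\{B\in\cB\mid\pos(B,gB)=w\}.\]
If $g\in\mf G^F$ and $w\in W$, we set
\[m(g,w)=|Y_w(g)^F|=\frac{|O_g\cap\mf B_0^F\dot w\mf B_0^F|\cdot|C_{\mf G^F}(g)|}{|\mf B_0^F|}.\]
So the question is whether $m(g,w)\neq0$. Let $T_w$ be the operator on $\mathbb C[\cB^F]$ which sends $B$ to the sum of all $B'\in\cB^F$ with $\pos(B,B')=w$. These operators span the Hecke algebra of $W$, whose parameters $q_r$ are positive powers of $q$. We have $m(g,w)=\Trace(g^{-1}T_w)$, and hence
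\begin{equation}\label{TraceFormula}
m(g,w)=\sum_{\phi\in\Irr(W)}\rho_\phi(g)\Trace(T_w,V_\phi),
\end{equation}
where the $V_\phi$ are the simple modules of the Hecke algebra and the $\rho_\phi$ are the corresponding unipotent characters; see \cite[1.2]{LuWeyl}.
\end{para}

\begin{para}\label{Good}
By the theorem of Geck and Michel \cite{GeMi}, \cite[\S4.3]{GP}, each conjugacy class $C$ of $W$ contains an element $w_C$ of minimal length which is \emph{good}. We only need the following consequence: if $w_C$ has support $J$, then some power of $w_C$, taken in the braid monoid of $W$, is left divisible by $w_J$. The same then holds in the braid monoid of $\mf W$. We fix such elements $w_C$.

The map $T_w\mapsto m(g,w)$ is a trace function on the Hecke algebra. For a generator $r$ of $W$, it follows that $m(g,w)=m(g,rwr)$ if $w$ and $rwr$ have the same length, and that
\[m(g,w)=(q_r-1)\,m(g,wr)+q_r\,m(g,rwr)\]
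if $rwr$ is shorter than $w$. By \cite[Theorem 3.2.9]{GP}, every element can be brought to minimal length in its class by conjugations of these two kinds. Moreover, a trace function is constant on the elements of minimal length of a class \cite[\S8.2]{GP}. Since $q_r>1$, we obtain a set $\Xi(w)$ of conjugacy classes, depending only on $w$ and the Coxeter system of $W$, such that
\begin{equation}\label{Reduction}
m(g,w)\neq0\iff m(g,w_C)\neq0\text{ for some }C\in\Xi(w).
\end{equation}
\end{para}

The next lemma is a variant of the transversality results in \cite[\S5]{LuWeyl} and \cite{HL}. We give a proof which is valid in every characteristic.

\begin{Lm}\label{Disjoint}
Let $w=w_C$ and let $s\in\mf G$ be semisimple. Then every connected component of $Y_w(s)$ is irreducible.
\end{Lm}

\begin{proof}
Suppose first that $w$ has support $S$. We show that the graph of $s$ in $\cB\times\cB$ is transversal to the $\mf G$-orbit indexed by $w$, so that $Y_w(s)$ is smooth. A covector at $(B,sB)$ which is conormal to both has the form $(\xi,-\xi)$, where $\xi\in(\Lie\mf G)^*$ is fixed by $s$ and vanishes on $\Lie B$. Let $\mathcal K$ be the set of Borel subgroups on whose Lie algebra $\xi$ vanishes. It contains all the $s^iB$.

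If $B_2$ lies on a minimal gallery from $B_1$ to $B_3$, then the three groups have a common maximal torus, and every root of $B_2$ is a root of $B_1$ or of $B_3$. So $\mathcal K$ contains every minimal gallery whose ends lie in $\mathcal K$. In particular, for each $n$, it contains a gallery through $B,sB,\dots,s^nB$ whose type is the $n$th power of a reduced word for $w$. A braid move replaces a minimal subgallery by another one with the same ends, so it does not lead out of $\mathcal K$. By \ref{Good}, $\mathcal K$ therefore contains two opposite Borel subgroups. Thus $\xi=0$.

Now let $w$ have support $J$, and let $\mf H=C^\circ_{\mf G}(s)$. For $B\in Y_w(s)$, the parabolic subgroup $\mf P\supseteq B$ of type $J$ contains $s$. Such a $\mf P$ contains a maximal torus of $\mf H$. Hence $\mf H\cap\mf P$ is a parabolic subgroup of $\mf H$, and these $\mf P$ form finitely many $\mf H$-orbits, all closed. The fibre of $Y_w(s)$ over $\mf P$ is the analogous variety for the reductive quotient of $\mf P$, so it is smooth by the first case. Each component $Y'$ of this fibre is stable under the connected group $\mf H\cap\mf P$. As $\mf P$ runs through representatives of the orbits, the sets $\mf H\cdot Y'$ are therefore irreducible, closed and pairwise disjoint, and they cover $Y_w(s)$.
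\end{proof}

\section{Regular semisimple classes}\label{SecReg}

In this section we write $G$, $B$, $U$, $T$, $N$ for the groups of $F$-fixed points in $\mf G$, $\mf B_0$, $\mf U_0$, $\mf T_0$, $N_{\mf G}(\mf T_0)$. A semisimple element is \emph{regular} if its connected centraliser is a torus.

\begin{para}\label{Yokonuma}
Let $G'=O^{p'}(G)$, the subgroup generated by the conjugates of $U$. Then $G=TG'$, and $G/G'$ is an abelian $p'$-group. For a generator $r$ of $W$, let $G_r$ be generated by the two corresponding opposite root subgroups of $G$, and choose a representative $n_r\in N\cap G_r$ of $r$. It is well known that $T\cap G'$ is generated by the groups $T\cap G_r$.

For $n\in N$, let $A_n$ be the operator on $k[G/U]$ which sends $xU$ to the sum of the cosets contained in $xUnU$. These operators span the endomorphism algebra $\mathcal Y$ of the $kG$-module $k[G/U]$. If $n=t\,n_{r_1}\cdots n_{r_j}$, where $t\in T$ and $r_1\cdots r_j$ is reduced, then $A_n$ is a product of $A_t$ and the $A_{n_{r_i}}$. We use the following result of Curtis, Richen, Sawada and Tinberg; see \cite[Chap.~6]{CE}.
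\begin{quote}
Every simple $\mathcal Y$-module is one-dimensional. On it, each $A_{n_r}$ acts by $0$ or $-1$. If $A_{n_r}$ acts by $-1$, then $A_t$ acts by $1$ for all $t\in T\cap G_r$.
\end{quote}
We also recall that the Steinberg character $\St$ is the alternating sum of the permutation characters on the standard parabolic subgroups, and that $\St(s)=\pm1$ if $s$ is regular semisimple \cite[Chap.~6]{C}.
\end{para}

\begin{Prop}\label{Congruence}
Let $n\in N$, and assume that its image $w\in W$ has support $S$. Let $j$ be the length of $w$ in the Coxeter group $W$. Then, for every $g\in nG'$,
\[|\{xU\in G/U\mid x^{-1}gx\in UnU\}|\equiv(-1)^j\,|G:G'|\,\St(g)\pmod p.\]
\end{Prop}

\begin{proof}
Modulo $p$, the left hand side is the trace of $g^{-1}A_n$ on $k[G/U]$. Consider a composition series of $k[G/U]$ as a module over $kG\otimes\mathcal Y$. On each factor, $\mathcal Y$ acts by scalars. Since $w$ has support $S$, the scalar of $A_n$ is zero unless all $A_{n_r}$ act by $-1$. In that case $A_t$ acts trivially for all $t\in T\cap G'$.

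Now $T\cap G'$ is a $p'$-group normalised by $N$. So we may compute the trace on the module of coinvariants for the right action of $T\cap G'$, which is
\[k[G/(B\cap G')]\cong k[G/B]\otimes k[G/G'].\]
Here $A_n$ acts as $T_w$ on the first factor and as translation by $n$ on the second. As $g\in nG'$, the trace is $|G:G'|\,m(g,w)$.

It remains to find $m(g,w)$ modulo $p$. On a composition factor of $k[G/B]$, let $I$ be the set of generators $r$ for which $T_r$ acts by $-1$; the others act by $0$. For a set $K$ of generators of $W$, the operator $E_K=\sum_{x\in W_K}T_x$ is a projection onto $k[G/P_K]$, because $|P_K:B|\equiv1\pmod p$. It acts on our factor by $1$ if $K\cap I=\varnothing$, and by $0$ otherwise. Hence $\sum_K(-1)^{|K|}E_K$ acts by $1$ if $I$ consists of all the generators, and by $0$ otherwise. The same is true of $(-1)^jT_w$. Thus
\[(-1)^jm(g,w)\equiv\sum_K(-1)^{|K|}\,|(G/P_K)^g|=\St(g)\pmod p.\qedhere\]
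\end{proof}

\begin{Thm}\label{Regular}
Let $s\in G$ be regular semisimple. Let $g\in G$, and let $P=\langle B,g\rangle$ be the smallest standard parabolic subgroup containing $g$.
\begin{enumerate}[(a)]
\item The class $O_s$ meets $gU$ if and only if it meets $g\,O^{p'}(P)$.
\item The class $O_s$ meets $BgB$ if and only if it meets $P$.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) One implication is clear, since $U\subseteq O^{p'}(P)$. Write $UgU=UnU$ with $n\in N$. Let $P=V\rtimes L$ be the standard Levi decomposition. Then $n\in L$, its image has full support in the Weyl group of $L$, and $g\,O^{p'}(P)=nV\,O^{p'}(L)$.

Suppose that this coset contains $s_1\in O_s$. Since $s_1$ is a $p'$-element, the Schur--Zassenhaus theorem shows that it is $V$-conjugate to an element $s_2\in n\,O^{p'}(L)$. This element is regular semisimple in $L$. By Proposition~\ref{Congruence}, applied to $L$, some conjugate of $s_2$ lies in $UnU=UgU$. Every element of $UgU$ is $U$-conjugate to an element of $gU$, so $O_s$ meets $gU$.

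(b) Apply (a) to the elements $gt$ with $t\in T$, and use $P=T\,O^{p'}(P)$.
\end{proof}

\begin{Rem}
Only the split $BN$-pair has been used, so the theorem also holds for Suzuki and Ree groups. If $\mf G$ is simply connected, then $G'=G$. In that case, a coset of $U$ which lies in no proper standard parabolic subgroup meets \emph{every} regular semisimple class. By contrast, a coset of a Sylow $p$-subgroup of an arbitrary finite simple group need not contain any $p'$-element \cite{GG}.
\end{Rem}

\section{The lowest weight in the cohomology of $Y_w(s)$}\label{SecBal}

The results of this section are geometric, and the given Frobenius map on $\mf G$ plays no role in them.

\begin{para}\label{Balanced}
Let $X$ be a variety, and choose a model of $X$ over some finite field $\F_Q$. Suppose that every eigenvalue of Frobenius on $H_c^*(X)$ has the form $\zeta Q^j$, with $\zeta$ a root of unity and $j\in\mathbb Z$. We then call the integers $j$ the \emph{exponents} of $X$. They are counted with multiplicity, over all degrees and without signs. Any two models become isomorphic over a finite extension, so neither the supposition nor the exponents depend on the model.

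We say that $X$ is \emph{balanced of level $\nu$} if each connected component $X'$ of $X$ has the following two properties.
\begin{enumerate}[(i)]
\item The exponents of $X'$ are defined, and all of them are at least $\nu-\dim X'$.
\item If $X'$ is irreducible, then the exponent $\nu-\dim X'$ occurs exactly once.
\end{enumerate}
For example, $\cB_{\mf H}$ is balanced of level $N_{\mf H}$, and the empty variety is balanced of every level.
\end{para}

\begin{Lm}\label{Points}
Let $X$ be balanced and defined over $\F_q$, with Frobenius map $F$. If a connected component $X'$ is irreducible and $F$-stable, then $X'^F\neq\varnothing$.
\end{Lm}

\begin{proof}
By the Grothendieck trace formula, $|X'^F|=\pm\zeta q^{j}+q^{j+1}z$, where $j$ is the least exponent, $\zeta$ is a root of unity and $z$ is an algebraic integer. This is non-zero, because $\zeta/q$ is not an algebraic integer.
\end{proof}

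In what follows, bundles are locally trivial for the \'etale topology. By a \emph{punctured line bundle} we mean the complement of a section in an $\A^1$-bundle.

\begin{Lm}\label{Rules}
\begin{enumerate}[(a)]
\item If $X$ has a finite filtration by closed subsets whose successive differences are balanced of level $\nu$, then $X$ is balanced of level $\nu$.
\item Let $E\to X$ be an $\A^n$-bundle. Then $X$ is balanced of level $\nu$ if and only if $E$ is balanced of level $\nu+2n$.
\item Let $E\to X$ be a punctured line bundle. If $X$ is balanced of level $\nu$, then $E$ is balanced of level $\nu+1$.
\end{enumerate}
\end{Lm}

\begin{proof}
(a) We may assume that $X=X_1\sqcup X_2$, with $X_1$ open and both $X_i$ balanced of level $\nu$. For a connected component $X'$ of $X$, each $X'\cap X_i$ is a union of connected components of $X_i$. So (i) follows from the long exact sequence. Let $X'$ be irreducible. If $X'\subseteq X_2$, then it is a connected component of $X_2$, and (ii) holds. Otherwise $X'\cap X_1$ is irreducible and dense in $X'$, while $X'\cap X_2$ has smaller dimension. The exponent $\nu-\dim X'$ then occurs once for the former and not at all for the latter, which gives (ii).

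In (b) and (c), the connected components of $E$ and $X$ correspond to each other, and so do those which are irreducible. In (b), dimensions and exponents both increase by $n$. In (c), dimensions increase by $1$. The long exact sequence for the section relates $H_c^*(E)$ to $H_c^*(X)$ and to the cohomology of the $\A^1$-bundle, whose exponents are larger by $1$. So on each component the lower bound is unchanged, and it is attained with the same multiplicity.
\end{proof}

\begin{para}\label{Star}
Let $s\in\mf G$ be semisimple. Put $\mf H=C_{\mf G}^\circ(s)$, and let $\mf M=C_{\mf G}(\mf Z(\mf H)^\circ)$ be the smallest Levi subgroup containing $\mf H$. The image of $s$ in $\mf M/\mf Z(\mf M)$ is the \emph{isolated part} of $s$. We consider the condition
\begin{equation}
s^2\in\mf Z(\mf M).\tag{$\ast$}
\end{equation}
It holds if $\mf H$ is a Levi subgroup. It holds for every $s$ if all simple factors of $\mf G$ have type $\mathsf A$, $\mathsf B$, $\mathsf C$ or $\mathsf D$. Indeed, the roots of $\mf H$ are trivial on $s$, and they span the root system of $\mf M$ over $\mathbb Q$. In a classical root system, a spanning set of roots generates a lattice which contains twice every root. (In type $\mathsf A$ it generates the root lattice. In the other types, with the usual coordinates, the lattice contains all the vectors $2e_i$.)

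For a word $\mf w=(r_1,\dots,r_l)$ in $S$, not necessarily reduced, let $Y_{\mf w}(s)$ be the variety of galleries $(B_0,\dots,B_l)$ with
\[\pos(B_{i-1},B_i)=r_i\quad(1\leqslant i\leqslant l),\qquad B_l=sB_0.\]
If $\mf w$ is a reduced word for $w$, then $Y_{\mf w}(s)\cong Y_w(s)$.
\end{para}

\begin{Lm}\label{Involution}
Assume that $s^2\in\mf Z(\mf G)$. Then $Y_{\mf w}(s)$ is balanced of level $l+N_{\mf H}$, for every word $\mf w$ of length $l$.
\end{Lm}

\begin{proof}
We argue by induction on $l$. Braid moves do not change the isomorphism class of $Y_{\mf w}(s)$. So if $\mf w$ is not reduced, we may assume that $r_i=r_{i+1}$ for some $i$. The closed subset where $B_{i-1}=B_{i+1}$ is an $\A^1$-bundle over the variety of a word of length $l-2$. Its complement is a punctured line bundle over the variety of a word of length $l-1$. We conclude by Lemma~\ref{Rules}.

It remains to treat $Y_w(s)$ for $w\in\mf W$. If $s$ is central, this variety is $\cB$ for $w=1$ and is empty otherwise. So assume that conjugation by $s$ is an automorphism $\theta$ of order $2$; then $p\neq2$. By \cite[\S4]{Sp}, the group $\mf H$ has finitely many orbits on $\cB$, and every Borel subgroup contains a $\theta$-stable maximal torus. By Lemma~\ref{Rules}(a), it suffices to show that the $\mf H$-orbit of each $B\in Y_w(s)$ is balanced of level $l(w)+N_{\mf H}$.

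Write $B=\mf T\mf U$, with $\mf T$ a $\theta$-stable maximal torus and $\mf U$ the unipotent radical. The group $\mf U^\theta$ is connected \cite[9.3]{Bo}, and $\mf H\cap B=(\mf H\cap\mf T)\ltimes\mf U^\theta$. Let $\mf T_1=(\mf T^\theta)^\circ$, and choose a maximal torus $\mf T_{\mf H}$ of $\mf H$ containing $\mf T_1$. Put $t=\dim\mf T_1$, $u=\dim\mf U^\theta$ and $\varrho=\dim\mf T_{\mf H}$.

The map $\mf H/\mf T_{\mf H}\to\cB_{\mf H}$ is an $\A^{N_{\mf H}}$-bundle, and $\mf H/\mf T_1\to\mf H/\mf T_{\mf H}$ is a composite of $\varrho-t$ punctured line bundles. So $\mf H/\mf T_1$ is balanced of level $3N_{\mf H}+\varrho-t$. The finite group $(\mf H\cap\mf T)/\mf T_1$ acts on $\mf H/\mf T_1$ by right translation, through the connected group $C_{\mf H}(\mf T_1)$. It therefore acts trivially on $H_c^*$, and $\mf H/(\mf H\cap\mf T)$ is balanced of the same level. This last variety is an $\A^u$-bundle over $\mf H/(\mf H\cap B)$, which maps to the orbit by a universal homeomorphism. Hence the orbit is balanced of level
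\[3N_{\mf H}+\varrho-t-2u=N_{\mf H}+\dim\mf H-t-2u.\]

Finally, we compute $\dim\mf H=\dim(\Lie\mf G)^\theta$ from the root spaces of $\mf T$, taking the roots of $B$ to be positive. The torus contributes $t$. The roots $\alpha$ for which $\alpha$ and $\theta\alpha$ are both positive contribute $u$. Those for which both are negative also contribute $u$: if $\theta\alpha=\alpha$, then $\theta$ acts by the same sign on the root spaces of $\alpha$ and $-\alpha$, because their bracket is non-zero and fixed by $\theta$. The remaining roots form $l(w)$ pairs $\{\alpha,\theta\alpha\}$, each contributing $1$. Thus $\dim\mf H=t+2u+l(w)$, as required.
\end{proof}

\begin{Prop}\label{AllBalanced}
If $s$ satisfies $(\ast)$, then $Y_w(s)$ is balanced of level $l(w)+N_{\mf H}$ for every $w\in\mf W$.
\end{Prop}

\begin{proof}
Let $\mf P=\mf M\mf V$ be a parabolic subgroup with Levi complement $\mf M$ and unipotent radical $\mf V$. We may assume that $\mf T_0\subseteq\mf M$ and $\mf B_0\subseteq\mf P$. Since $\mf H\subseteq\mf M$, the map
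\begin{equation}\label{Lang}
v\mapsto v'=v^{-1}svs^{-1}
\end{equation}
is an automorphism of the variety $\mf V$, by \cite[9.3]{Bo}.

Let $D$ be the set of elements $d\in\mf W$ of minimal length in their coset $\mf W_{\mf M}d$. The $\mf P$-orbits on $\cB$ are the sets $\cB_d=\mf P\cdot\dot d\,\mf B_0$ for $d\in D$. On each of them we have the morphism $\pi\colon\cB_d\to\cB_{\mf M}$, $B\mapsto(B\cap\mf P)\mf V/\mf V$. It has an $\mf M$-equivariant section $\iota_d$, which sends $\mf B_0\cap\mf M$ to $\dot d\,\mf B_0$. The map
\[a_d\colon\mf V\times\cB_{\mf M}\to\cB_d,\qquad(v,\beta)\mapsto v\,\iota_d(\beta),\]
is an $\A^n$-bundle, where $n=\dim\mf V-l(d)$.

Fix a reduced word $\mf w=(r_1,\dots,r_l)$ for $w$. Let $Y_d\subseteq Y_{\mf w}(s)$ be defined by $B_0\in\cB_d$. By Lemma~\ref{Rules}(a), it is enough to show that each $Y_d$ is balanced of level $l+N_{\mf H}$. Let $Z_d$ be the variety of galleries $(B_0,\dots,B_l)$ of type $\mf w$ such that, for some $\beta\in\cB_{\mf M}$,
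\[B_0=\iota_d(\beta),\qquad B_l\in\cB_d,\qquad\pi(B_l)=s\beta.\]
Let $E_d$ be the variety of pairs consisting of an element $v\in\mf V$ and a gallery of type $\mf w$ with $B_0=\iota_d(\beta)$ for some $\beta$, and $B_l=v^{-1}svB_0$. Translating the gallery by $v$ identifies $E_d$ with the pull-back of $a_d$ along $Y_d\to\cB_d$, $(B_i)\mapsto B_0$. On the other hand, the condition on $B_l$ reads $B_l=a_d(v',s\beta)$. So \eqref{Lang} identifies $E_d$ with the pull-back of $a_d$ along $Z_d\to\cB_d$, $(B_i)\mapsto B_l$. By Lemma~\ref{Rules}(b), we may replace $Y_d$ by $Z_d$.

We partition $Z_d$ according to the sequence $d=d_0,d_1,\dots,d_l=d$ for which $B_i\in\cB_{d_i}$. The parts are the successive differences of a filtration by closed subsets. To describe one of them, take $B\in\cB_c$ with $c\in D$, and $r\in S$. Let $\mathbb L$ be the projective line of Borel subgroups in relative position $1$ or $r$ to $B$. There are two cases, according to whether or not $c$ maps the simple root of $r$ to a root of $\mf M$.
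\begin{itemize}
\item If it does, then $cr=r'c$ for a simple reflection $r'$ of $\mf M$. The line $\mathbb L$ lies in $\cB_c$, and $\pi$ maps it isomorphically onto the line of type $r'$ through $\pi(B)$.
\item If it does not, then $cr\in D$ and $\pi$ is constant on $\mathbb L$. Exactly one point of $\mathbb L$ lies in the orbit of the shorter of $c$ and $cr$. All the others lie in the orbit of the longer one.
\end{itemize}

Consider a non-empty part of $Z_d$, and suppose that the first case occurs at $h$ steps. The corresponding reflections $r'$ form a word $\mf w'$ of length $h$ for $\mf M$. Applying $\pi$ and omitting repetitions gives a morphism from our part to the variety $Y_{\mf w'}(s)$ of the group $\mf M$. By Lemma~\ref{Involution} and $(\ast)$, the latter is balanced of level $h+N_{\mf H}$.

We lift a gallery along this morphism one step at a time, starting from $B_0=\iota_d(\beta)$. A step belonging to the first case lifts uniquely. In the second case there are three possibilities.
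\begin{itemize}
\item If $d_i$ is shorter than $d_{i-1}$, the step lifts uniquely.
\item If $d_i$ is longer than $d_{i-1}$, the lifts form an $\A^1$-bundle.
\item If $d_i=d_{i-1}$, the lifts form a punctured line bundle.
\end{itemize}
Since $d_l=d_0$, the first two possibilities occur equally often, say $b$ times each. If the third occurs $f$ times, then $l=h+2b+f$. By Lemma~\ref{Rules}, our part is balanced of level $h+N_{\mf H}+2b+f=l+N_{\mf H}$.
\end{proof}

\section{The proof of the criterion}\label{SecPf}

\begin{para}\label{Type}
Let $s\in\mf G^F$ be semisimple, and let $\mf H=C_{\mf G}^\circ(s)$. Choose an $F$-stable maximal torus $\mf T$ which lies in an $F$-stable Borel subgroup of $\mf H$. Then $F$ acts on the character group of $\mf T$ as $q\sigma$, with $\sigma$ of finite order. The \emph{type} $\tau$ of $s$ is the triple formed by the root datum of $(\mf G,\mf T)$, the set of roots of $\mf H$, and $\sigma$. It determines the Coxeter system of $W$.

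For $x$ in the Weyl group $\mf W_{\mf H}$ of $\mf H$, let $\mf T_x\subseteq\mf H$ be obtained from $\mf T$ by twisting with $x$. We combine \eqref{TraceFormula} with the formula of Deligne and Lusztig for character values at semisimple elements \cite[7.6]{DL}, and obtain
\begin{equation}\label{Poly}
m(s,w)=\frac1{|\mf W_{\mf H}|}\sum_{x\in\mf W_{\mf H}}\sgn(x)\frac{|\mf H^F|_{p'}}{|\mf T_x^F|}\sum_{\phi\in\Irr(W)}\langle\rho_\phi,R_{\mf T_x}^{\mf G}(1)\rangle\Trace(T_w,V_\phi).
\end{equation}
The quotients of group orders are given by polynomials in $q$, and the traces by polynomials in $\sqrt q$ \cite[\S9.3]{GP}. These polynomials depend only on $\tau$, $x$, $\phi$ and $w$. The scalar products are independent of $p$ and $q$, by Lusztig's classification of unipotent characters \cite[4.23, 12.6]{Lu}; see also \cite[\S1]{BMM}. So \eqref{Poly} defines a polynomial $M_{\tau,w}$ with rational coefficients, depending only on $\tau$ and $w$, such that
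\[m(s,w)=M_{\tau,w}(\sqrt q).\]
If $e\equiv1$ modulo the order of $\sigma$, then $s$ has the same type with respect to $F^e$. Hence
\begin{equation}\label{Extension}
|Y_w(s)^{F^e}|=M_{\tau,w}\bigl(\sqrt q^{\,e}\bigr)\qquad\text{for all such }e.
\end{equation}
\end{para}

\begin{Thm}\label{Main}
Let $s\in\mf G^F$ be a semisimple element of type $\tau$ which satisfies $(\ast)$. (This is no restriction if $\mf G$ is of classical type.) For $w\in W$, the following are equivalent.
\begin{enumerate}[(i)]
\item The class $O_s$ meets $\mf B_0^F\dot w\mf B_0^F$.
\item The variety $Y_w(s)$ has a point over $\F_{q^e}$ for infinitely many primes $e$.
\item The polynomial $M_{\tau,w}$ is non-zero.
\end{enumerate}
In particular, the set of Bruhat cells which meet $O_s$ depends only on $\tau$, and not on $p$ or $q$.
\end{Thm}

\begin{proof}
Clearly (i) implies (iii). If (iii) holds, then the right hand side of \eqref{Extension} vanishes for only finitely many $e$. So (ii) follows from Dirichlet's theorem on primes in arithmetic progressions.

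Assume (ii). For every sufficiently large prime $e$, the maps $F$ and $F^e$ have the same orbits on $S$. They therefore give the same Coxeter system $W$ and the same set $\Xi(w)$. Applying \eqref{Reduction} to the maps $F^e$, we find a class $C\in\Xi(w)$ such that $Y=Y_{w_C}(s)$ has a point over $\F_{q^e}$ for infinitely many primes $e$.

Choose such a prime which exceeds the number of connected components of $Y$. Let $Y'$ be a connected component containing a point over $\F_{q^e}$. The length of the $F$-orbit of $Y'$ divides $e$ and is less than $e$, so $Y'$ is $F$-stable. By Lemma~\ref{Disjoint}, $Y'$ is irreducible, and by Proposition~\ref{AllBalanced}, $Y$ is balanced. Lemma~\ref{Points} now shows that $m(s,w_C)\neq0$. Applying \eqref{Reduction} to $F$ gives $m(s,w)\neq0$, which is (i).
\end{proof}

\begin{Cor}\label{Geometric}
Let $s\in\mf G^F$ be a semisimple element satisfying $(\ast)$, and let $w\in W$. Assume that $s$ lies in a maximal torus which is split over $\F_q$, or that $w=w_S$. Then $O_s$ meets $\mf B_0^F\dot w\mf B_0^F$ if and only if the $\mf G$-class of $s$ meets $\mf B_0\dot w\mf B_0$.
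\end{Cor}

\begin{proof}
The second condition says that $Y_w(s)\neq\varnothing$, so it is necessary. Suppose that it holds. In the first case $\sigma=1$, so \eqref{Extension} is valid for all $e$ and $M_{\tau,w}\neq0$. In the second case $Y_w(s)$ is a non-empty open subset of $\cB$, so it has points over all sufficiently large extensions of $\F_q$. In both cases Theorem~\ref{Main} applies.
\end{proof}

\begin{Rem}
(a) The implication from (ii) to (i) fails for unipotent elements. In $\mathrm{Sp}_4(2)\cong\mathfrak S_6$, formula \eqref{TraceFormula} reads
\[m(g,w_S)=16-8\chi^{(4,2)}(g)+4\chi^{(5,1)}(g)+4\chi^{(2,2,2)}(g)+\St(g).\]
The regular unipotent elements $(1234)$ and $(1234)(56)$ are conjugate in the algebraic group, and give the values $32$ and $0$. So the second one misses the big cell over $\F_2$, although it meets it over all large extensions. It is one of the exceptional domestic automorphisms discussed in \cite{PV}.

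(b) Condition $(\ast)$ enters only through Lemma~\ref{Involution}, which relies on the finiteness of the number of $\mf H$-orbits on $\cB$. The rest of the argument would apply to all semisimple elements if that lemma could be extended to the isolated elements of order at least $3$ in exceptional groups. We do not know whether this extension holds.
\end{Rem}

\end{document}
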